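\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{The Inverse Spectral Problem\\ for Random Binary Alloys\\ in One Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Isospectral random binary alloys on the line are classified. The potential of such an alloy is a concatenation of two arbitrary bounded cell potentials $A$ and $B$ of unit length, chosen independently from cell to cell. It is shown that two alloys have the same integrated density of states if and only if, up to relabeling, they have the same concentration and the three periodic crystals $A$, $B$ and $AB$ have the same spectra. It suffices that the densities of states, or the Lyapunov exponents, agree at high energies. For the continuum Bernoulli-Anderson model the density of states therefore carries exactly the same information as the concentration together with the transmission amplitude of one impurity. We also obtain a uniqueness theorem of Borg type for reflection symmetric cells. The proof compares the poles of the weak disorder expansion at all rational quasimomenta.
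\end{abstract}

\section{Introduction}

This article is concerned with the inverse spectral problem for random binary alloys, that is, for the operators
\begin{equation}\label{H}
H(\omega)=-\frac{d^2}{dx^2}+\sum_{n\in\Z}f_{\omega_n}(\cdot-n)
\end{equation}
in $L^2(\R)$. Here $f_0$ and $f_1$ are distinct real elements of $L^\infty(0,1)$, extended by zero. The $\omega_n$ are independent and take the values $1$ and $0$ with probabilities $p\in(0,1)$ and $q=1-p$. We call the triple $(f_0,f_1,p)$ an \emph{alloy}. The \emph{relabeled} triple $(f_1,f_0,q)$ describes the same random operator. This is the continuum Bernoulli-Anderson model with a periodic background, whose direct spectral theory was developed in \cite{DSS,Bucaj}. We ask what the integrated density of states $N(E)$, or the Lyapunov exponent $\gamma(E)$, reveals about the alloy.

For periodic potentials the answer is classical. The density of states is equivalent to the discriminant, and the potentials which share it form a torus, in general of infinite dimension \cite{MO,McT}. The corresponding problem for random potentials goes back to Kotani \cite{Kotani}; the recovery of a random potential from its density of states is raised again in \cite{Kotani2}. The results of \cite{Kotani} and of Carmona and Kotani \cite{CK} concern existence: they describe which Herglotz functions arise from some stationary operator. Uniqueness cannot hold in the class of all stationary potentials, as the periodic case shows, so it has to be studied within a given class of models. We are not aware of an earlier uniqueness theorem, or of a description of the isospectral sets, for an Anderson-type model whose single-site potential is an unknown function. High energy asymptotic series are not sufficient for this purpose, since their coefficients are averages of local functionals of the potential. If $f_0=0$ and $f_1$ consists of two separated smooth bumps, these coefficients do not even depend on the distance between the bumps.

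Below we solve the uniqueness problem for the operators (\ref{H}). Let $M_j(E)$ be the transfer matrix across a cell carrying $f_j$. Then
\begin{equation}\label{traces}
\Delta_0=\tr M_0,\qquad \Delta_1=\tr M_1,\qquad \Delta_{01}=\tr M_0M_1
\end{equation}
are the discriminants of the periodic operators which correspond to the sequences $\ldots000\ldots$, $\ldots111\ldots$ and $\ldots0101\ldots$. Quantities belonging to a second alloy will carry a tilde. We prove (Theorem \ref{main}) that, up to relabeling,
\begin{equation}\label{result}
N=\wt N\quad\Longleftrightarrow\quad
(p,\Delta_0,\Delta_1,\Delta_{01})=(\wt p,\wt\Delta_0,\wt\Delta_1,\wt\Delta_{01}).
\end{equation}
Both cell potentials and the concentration are unknown, and no smallness, smoothness, sign or genericity condition is imposed. On the left hand side of (\ref{result}) it is enough to assume $N=\wt N$, or $\gamma=\wt\gamma$, on some half-line $(E_0,\infty)$.

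For $f_0=0$ it follows that $N$ is equivalent to the pair formed by $p$ and the transmission amplitude of $f_1$. Thus the isospectral sets of the random problem are given by the sets of isoresonant potentials studied by Zworski \cite{Zworski} and Korotyaev \cite{Korotyaev}. We show further that an alloy with reflection symmetric cells is determined by $N$ among all such alloys, provided its two pure crystals have no band edge in common.

Our method is as follows. At large complex momenta $k=\sqrt E$ the Lyapunov exponent is given by a convergent series in one small quantity $c(k)$, the cross-ratio of the Weyl functions of the two pure crystals. The $m$-th coefficient has poles where $e^{2ik}$ is close to a primitive $m$-th root of unity. These are the anomalies of the weak disorder expansion found by Kappus and Wegner \cite{KW} and by Derrida and Gardner \cite{DG}. We express their residues through the cumulants of the Bernoulli distribution. The poles lie outside the region in which the series is known to converge, and we have no a priori lower bound on $c$ or on the differences which are to be detected. We deal with both difficulties by means of a Harnack-type inequality for functions which are algebraic over the functions of exponential type. It implies that the poles of two isospectral alloys cancel at every order $m$. Letting $m\to\infty$ we obtain (\ref{result}).

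The argument is specific to two types of cells of equal length. We do not treat larger alphabets, and we do not obtain stability estimates.

\section{Auxiliary Results}

The matrix $M_j(E)$ maps $(u(0),u'(0))^T$ to $(u(1),u'(1))^T$ for solutions of $-u''+f_ju=Eu$. Its entries are entire functions of $E$ of order $1/2$, and they are of exponential type in $k=\sqrt E$. For every $E\in\C$, almost surely,
\[
\gamma(E)=\lim_{n\to\infty}\frac1n\log\|M_{\omega_n}(E)\cdots M_{\omega_1}(E)\|.
\]
The function $N$ is continuous. The difference $\xi(E)=\pi^{-1}\sqrt{\max(E,0)}-N(E)$ vanishes near $-\infty$ and is $O(E^{-1/2})$ at $+\infty$. We use the Thouless formula
\begin{equation}\label{Thouless}
\gamma(E)=\Re\sqrt{-E}+\Re\int_\R\frac{\xi(E')\,dE'}{E'-E},\qquad E\in\C\setminus\R,
\end{equation}
together with the fact that $\gamma(E\pm i0)=\gamma(E)$ for a.e.\ real $E$. These statements hold for every stationary ergodic sequence $(\omega_n)$, see \cite{AS,CL,PF}. The form (\ref{Thouless}), in which $\xi$ is the spectral shift density, is that of Kostrykin and Schrader \cite{KS}.

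The equality of the spectral data will enter only through the next lemma.

\begin{lemma}\label{L.h}
Suppose that on some half-line $(E_0,\infty)$ either $N=\wt N$, or $\gamma=\wt\gamma$ a.e. Then there is a function $h$, bounded and holomorphic in some region $|k|>R$, such that
\[
h(k)=(\partial_x-i\partial_y)\big(\gamma(k^2)-\wt\gamma(k^2)\big)
\]
for all $k=x+iy$ in this region with $x,y>0$.
\end{lemma}

\textit{Proof.} By (\ref{Thouless}) we have $\gamma-\wt\gamma=\Re J$ off the real axis, where
\begin{equation}\label{J}
J(E)=\int_\R\frac{\wt N(E')-N(E')}{E'-E}\,dE'.
\end{equation}
In the first case $J$ is holomorphic at infinity, and we take $h=\frac{d}{dk}J(k^2)$.

In the second case $u(k)=\Re J(k^2)$ is harmonic in $\{\Im k>0,\ |k|>R\}$ for large $R$. It is $O(|k|)$ there, because $0\le\gamma(k^2)\le\max_j\log\|M_j(k^2)\|$, and likewise for $\wt\gamma$. Its boundary values on the real axis vanish a.e. Being bounded on bounded sets, $u$ therefore vanishes continuously on the real axis and extends by odd reflection to a harmonic function in $|k|>R$. The extension is $O(|k|)$, so its gradient is bounded in $|k|>2R$. $\blacksquare$

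\medskip

Next we introduce coordinates for the pair $(M_0,M_1)$ at high energies. We work in the connected domain
\[
\Omega_R=\{k\in\C:\ \Re k>R,\ |\Im k|<2,\ \operatorname{dist}(k,\pi\Z)>1/4\}
\]
with $R$ large. There $|\sin k|$ is bounded from below, and
\[
M_j(k^2)=\begin{pmatrix}\cos k+O(k^{-1})&k^{-1}\sin k+O(k^{-2})\\ -k\sin k+O(1)&\cos k+O(k^{-1})\end{pmatrix}.
\]
Hence the equation $\Delta_j(k^2)=2\cos\theta_j(k)$ has a unique solution $\theta_j(k)=k+O(k^{-1})$. It is holomorphic in $\Omega_R$ and real for real $k$. The eigenvectors of $M_j$ for the eigenvalues $e^{\pm i\theta_j}$ are $(1,\mu_j^\pm)^T$, where
\[
\mu_j^\pm=\frac{e^{\pm i\theta_j}-(M_j)_{11}}{(M_j)_{12}}=\pm ik+O(1).
\]
We set
\begin{equation}\label{c}
\lambda_j=e^{2i\theta_j},\qquad
c=\frac{(\mu_0^+-\mu_1^+)(\mu_0^--\mu_1^-)}{(\mu_0^+-\mu_0^-)(\mu_1^+-\mu_1^-)},
\end{equation}
and
\begin{equation}\label{normal}
P_0=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
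P_1=\begin{pmatrix}1-c&c\\1-c&c\end{pmatrix},\qquad
\Lambda_j=P_j+\lambda_j(I-P_j).
\end{equation}

\begin{lemma}\label{L.c}
The function $c$ is holomorphic in $\Omega_R$, is $O(k^{-2})$, satisfies $c(k)\le0$ for real $k$, and does not vanish identically. Moreover,
\begin{equation}\label{D01}
\Delta_{01}=2\cos(\theta_0+\theta_1)+4c\sin\theta_0\sin\theta_1.
\end{equation}
If $c(k)\neq0$, the pair $(M_0,M_1)$ is simultaneously conjugate to $(e^{-i\theta_0}\Lambda_0,e^{-i\theta_1}\Lambda_1)$.
\end{lemma}

\textit{Proof.} The first two claims follow from the asymptotics of $\mu_j^\pm$. For real $k$ we have $\mu_j^-=\overline{\mu_j^+}$, so that
\[
c=-\frac{|\mu_0^+-\mu_1^+|^2}{4\Im\mu_0^+\Im\mu_1^+}\le0.
\]
Thus $c\equiv0$ would imply $\mu_0^+\equiv\mu_1^+$. For $\Im k>1$ we have $|e^{i\theta_j}|<1$, and so $\mu_j^+$ is the Weyl function on $(0,\infty)$ of the periodic extension of $f_j$. By the Borg-Marchenko theorem the Weyl function determines the potential (see \cite{GS}), which contradicts $f_0\ne f_1$. This theorem is used in a similar way in \cite{Bucaj}.

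The spectral projection of $M_j$ for the eigenvalue $e^{-i\theta_j}$ is
\[
\Pi_j=(\mu_j^+-\mu_j^-)^{-1}(1,\mu_j^-)^T(\mu_j^+,-1),
\]
and multiplication gives $\tr\Pi_0\Pi_1=1-c$. Since $M_j=e^{-i\theta_j}\Pi_j+e^{i\theta_j}(I-\Pi_j)$, we obtain (\ref{D01}). Finally, in a basis in which $\Pi_0=P_0$, the rank one matrix $\Pi_1$ has the diagonal entries $1-c$ and $c$. If $c\ne0,1$, both components of a vector spanning its range are nonzero. A diagonal conjugation turns this vector into $(1,1)^T$, and hence $\Pi_1$ into $P_1$. $\blacksquare$

\medskip

We will also need the cumulants $\kappa_m$ of the centered Bernoulli variable $X=\omega_0-p$. They are defined by
\[
\psi(v)=\log\E e^{vX}=\log(q+pe^v)-pv=\sum_{m\ge2}\kappa_m\frac{v^m}{m!}.
\]

\begin{lemma}\label{L.kappa}
(i) Infinitely many $\kappa_m$ are nonzero. If $p\ne1/2$, then $\kappa_m\kappa_{m+1}\neq0$ for infinitely many $m$.

(ii) If $|\kappa_m|=r^m|\wt\kappa_m|$ for some $r>0$ and all large $m$, then $\wt p\in\{p,q\}$.
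\end{lemma}

\textit{Proof.} The poles of the meromorphic function $\psi'$ are simple and have residue one. Those closest to the origin are $v_0=\log(q/p)+i\pi$ and $\overline{v_0}$. With $\alpha=\arg v_0\in(0,\pi)$ we get
\begin{equation}\label{kappa}
\kappa_m=-2(m-1)!\,|v_0|^{-m}\big(\cos m\alpha+o(1)\big).
\end{equation}
The Ces\`aro means of $\cos^2m\alpha$ and of $\cos m\alpha\cos(m+1)\alpha$ tend to $\frac12$ and $\frac12\cos\alpha$, respectively. Since $\cos\alpha=0$ only for $p=1/2$, this proves (i).

In (ii), taking upper limits of $m$-th roots gives $r|v_0|=|\wt v_0|$. Then (\ref{kappa}) yields $\cos2m\alpha-\cos2m\wt\alpha\to0$. Multiplying by $e^{-2im\alpha}$ and taking Ces\`aro means we find $e^{2i\wt\alpha}=e^{\pm2i\alpha}$. Hence $\cot\wt\alpha=\pm\cot\alpha$, and the claim follows from $\pi\cot\alpha=\log(q/p)$. $\blacksquare$

\section{Poles of the Weak Disorder Expansion}

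Throughout this section $\lambda_0$, $\lambda_1$ and $c$ are independent complex variables. We put
\[
D_m=1-q\lambda_0^m-p\lambda_1^m,\qquad
\cR_m=\R[\lambda_0,\lambda_1,D_1^{-1},\ldots,D_m^{-1}],\qquad \cR_0=\R[\lambda_0,\lambda_1].
\]
Let $(\lambda,\beta)$ be the random pair which equals $(\lambda_0,0)$ if $\omega_0=0$ and $(\lambda_1,1-\lambda_1)$ if $\omega_0=1$. By (\ref{normal}),
\begin{equation}\label{g}
\Lambda_{\omega_0}\binom1x=\big(1+c\beta(x-1)\big)\binom{1}{g_{\omega_0}(x)},\qquad
g_{\omega_0}(x)=1+\frac{\lambda x+\beta-1}{1+c\beta(x-1)}.
\end{equation}

Fix $\varrho<1$, let $|\lambda_0|,|\lambda_1|<\varrho$, and let $|c|$ be small depending on $\varrho$. Then $g_0$ and $g_1$ are strict contractions of the disc $|x|\le4/(1-\varrho)$ into itself, uniformly in the parameters. Therefore
\[
x_\infty=\lim_{n\to\infty}g_{\omega_1}\circ\cdots\circ g_{\omega_n}(0)
\]
exists, is bounded and holomorphic in $(\lambda_0,\lambda_1,c)$, and has the same law as $g_{\omega_0}(x_\infty)$. Consider the holomorphic function
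\begin{equation}\label{F}
F(\lambda_0,\lambda_1,c)=\E\log\big(1+c\beta(x_\infty-1)\big)=\sum_{m\ge1}F_m(\lambda_0,\lambda_1)\,c^m.
\end{equation}
By (\ref{g}), the contraction property and the ergodic theorem, every vector $(1,x)^T$ with $x$ in the disc has the exponential growth rate $\Re F$ under $\Lambda_{\omega_n}\cdots\Lambda_{\omega_1}$. These vectors span $\C^2$, so $\Re F$ is the Lyapunov exponent of this product. This is the usual argument for analyticity in the presence of an invariant cone, cf.\ \cite{Ruelle}.

For $p=1/2$ the function $F$ is symmetric in $\lambda_0$ and $\lambda_1$. Indeed, by the proof of Lemma \ref{L.c} the pair $(P_1,P_0)$ is conjugate to $(P_0,P_1)$ for small $c\ne0$. Hence $F(\lambda_0,\lambda_1,c)-F(\lambda_1,\lambda_0,c)$ has zero real part, and it vanishes at $c=0$.

\begin{lemma}\label{L.polar}
Let $A_m=D_m\,\E x_\infty^m|_{c=0}$, $m\geq 1$. Then $A_m\in\cR_{m-1}$ and
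\begin{equation}\label{polar}
F_m-\frac{(-1)^{m-1}}{m}\,\frac{A_m^2}{D_m}\in\cR_{m-1}.
\end{equation}
\end{lemma}

\textit{Proof.} Write $\E x_\infty^n=\sum_{l\ge0}\nu_{n,l}c^l$ and $\tau_{n,j}=\binom jn\E[\lambda^n\beta^{j-n}]$, so that $D_n=1-\tau_{n,n}$. At $c=0$ we have $g_{\omega_0}(x)=\lambda x+\beta$, and the invariance of the law of $x_\infty$ gives $D_j\nu_{j,0}=\sum_{n<j}\tau_{n,j}\nu_{n,0}$. By iteration,
\[
A_m=\sum_{r\geq1}\ \sum_{0=n_0<n_1<\cdots<n_r=m}\frac{\tau_{n_0,n_1}\cdots\tau_{n_{r-1},n_r}}{D_{n_1}\cdots D_{n_{r-1}}}\in\cR_{m-1}.
\]
Sorting the terms according to the value of $n_1$ we obtain
\begin{equation}\label{b}
A_m=\sum_{n=1}^m\tau_{0,n}b_n,\qquad\text{where}\quad b_m=1,\quad
D_nb_n=\sum_{j=n+1}^m\tau_{n,j}b_j\quad(1\le n<m).
\end{equation}

Now let $1\le n\le j$. The coefficient of $c^{j-n}$ in $g_{\omega_0}(x)^n$ is a polynomial in $x$ of degree at most $j$. Its $x^j$-term is the same as for $(\lambda x/(1+c\beta x))^n$, and thus has the expectation
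\[
(-1)^{j-n}\binom{j-1}{n-1}\E[\lambda^n\beta^{j-n}]\,x^j=(-1)^{j-n}\frac nj\,\tau_{n,j}\,x^j.
\]
Comparing the coefficients of $c^{m-n}$ in $\E x_\infty^n=\E g_{\omega_0}(x_\infty)^n$ we get, for $1\le n\le m$,
\[
D_n\nu_{n,m-n}=\sum_{j=n+1}^m(-1)^{j-n}\frac nj\,\tau_{n,j}\,\nu_{j,m-j}+\cdots.
\]
The dots stand for a combination, with coefficients in $\cR_0$, of the $\nu_{n',l'}$ with $n'+l'<m$. Induction on $m$, and for fixed $m$ descending induction on $n$, shows that $\nu_{n,m-n}\in\cR_m$. The omitted terms therefore belong to $\cR_{m-1}$. A second descending induction, using (\ref{b}), gives
\[
\nu_{n,m-n}\equiv(-1)^{m-n}\frac nm\,b_n\,\nu_{m,0}\pmod{\cR_{m-1}}.
\]
Finally we expand the logarithm in (\ref{F}). Since $\beta$ and $x_\infty$ are independent, we have modulo $\cR_{m-1}$
\[
F_m\equiv\sum_{n=1}^m\frac{(-1)^{n-1}}n\,\tau_{0,n}\,\nu_{n,m-n}
\equiv\frac{(-1)^{m-1}}m\,\nu_{m,0}\sum_{n=1}^m\tau_{0,n}b_n.
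\]
By (\ref{b}) this is (\ref{polar}). $\blacksquare$

\medskip

We now pass to the variables $s$ and $d$ given by
\begin{equation}\label{sd}
\lambda_0=e^{2i(s-pd)},\qquad\lambda_1=e^{2i(s+qd)},
\end{equation}
keeping the names of all functions. Then $\lambda=e^{2is}e^{2idX}$ with $X=\omega_0-p$, and
\begin{equation}\label{Dm}
D_m(s,d)=1-e^{2ims}\big(1-2m^2pq\,d^2+O(d^3)\big).
\end{equation}

\begin{theorem}\label{T.res}
Let $m\ge2$, and let $\zeta_0\in\R$ be such that $z_0=e^{2i\zeta_0}$ is a primitive $m$-th root of unity. Then $B_m=D_mF_m$ is holomorphic near $(s,d)=(\zeta_0,0)$, and
\begin{equation}\label{res1}
B_m(\zeta_0,0)=\frac{(-1)^{m-1}}m(1-z_0)^{2m}\kappa_m^2.
\end{equation}
If $\kappa_m\ne0$, then
\begin{equation}\label{res2}
\Im\frac{\partial_dB_m}{B_m}(\zeta_0,0)=2m\,\frac{\kappa_{m+1}}{\kappa_m}.
\end{equation}
\end{theorem}

\textit{Proof.} None of $D_1,\ldots,D_{m-1}$ vanishes at $(\zeta_0,0)$. So all elements of $\cR_{m-1}$ are holomorphic there, and by Lemma \ref{L.polar} so is $B_m$. By (\ref{Dm}), $D_m(\zeta_0,d)=O(d^2)$. Hence
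\begin{equation}\label{BA}
B_m(\zeta_0,d)=\frac{(-1)^{m-1}}mA_m(\zeta_0,d)^2+O(d^2).
\end{equation}

To compute $A_m$, take $c=0$, $z=e^{2is}$ with $|z|<1$, and $\eta=2id$ small. The variable $y=x_\infty-p$ has the same law as $\lambda y+(1-\lambda)X$, where $\lambda=ze^{\eta X}$. Thus $K(w)=\log\E e^{wy}$ satisfies, for small $w$,
\[
e^{K(w)}=\E\exp\big(K(\lambda w)+(1-\lambda)Xw\big).
\]
Insert $K=K_0+\eta K_1+O(\eta^2)$ and put $v=(1-z)w$. This gives
\begin{align*}
K_0(w)-K_0(zw)&=\psi(v),\\
K_1(w)-K_1(zw)&=zwK_0'(zw)\psi'(v)-zw\big(\psi''(v)+\psi'(v)^2\big).
\end{align*}
From the first equation, $K_0(w)=\sum_{j\ge2}\kappa_jv^j/(j!(1-z^j))$. Substituting this in the second one and comparing coefficients we find
\begin{equation}\label{Km}
K^{(m)}(0)=\frac{(1-z)^m}{1-z^m}\big(\kappa_m+\eta\,\sigma_m(z)\big)+O(\eta^2),
\end{equation}
where
\[
\sigma_m(z)=-\frac{z}{1-z}\,m\kappa_{m+1}
+\sum_{\substack{j+l=m+1\\ j,l\ge2}}\frac{m!\,\kappa_j\kappa_l}{(j-1)!\,(l-1)!}
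\left(\frac{z^j}{1-z^j}-\frac z{1-z}\right).
\]

On the other hand, $K^{(m)}(0)$ is the $m$-th cumulant of $x_\infty$. It differs from the $m$-th moment by a polynomial in the lower moments, so $K^{(m)}(0)-A_m/D_m\in\cR_{m-1}$. We multiply (\ref{Km}) by $D_m=1-z^m+O(\eta^2)$. The terms of order $0$ and $1$ in $\eta$ give identities between rational functions of $z$, which we may evaluate at $z_0$:
\[
A_m(\zeta_0,d)=(1-z_0)^m\big(\kappa_m+2id\,\sigma_m(z_0)\big)+O(d^2).
\]
By (\ref{BA}) this proves (\ref{res1}) and shows that $\partial_dB_m/B_m=4i\sigma_m(z_0)/\kappa_m$ at $(\zeta_0,0)$. Since $\Re\frac u{1-u}=-\frac12$ for $|u|=1$, $u\ne1$, we have $\Re\sigma_m(z_0)=m\kappa_{m+1}/2$, and (\ref{res2}) follows. $\blacksquare$

\section{Cancellation of the Poles}

Let $\cE$ be the ring of functions $a(k)$ which, in some region $|k|>R$, are holomorphic and satisfy $|a(k)|\le Ce^{C|k|}$. The meromorphic functions on the domains $\Omega_R$, identified when they agree for large $R$, form a field containing $\cE$. We denote by $\cA$ the set of its elements $g$ which satisfy an equation
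\begin{equation}\label{alg}
\sum_{j=0}^ra_jg^j=0,\qquad a_j\in\cE\ \text{not all zero}.
\end{equation}
This set is a field. It is closed under differentiation, as one sees by differentiating an equation (\ref{alg}) of minimal degree. It contains the function $h$ of Lemma \ref{L.h} and the eigenvalues $e^{\pm i\theta_j}$. Hence it contains $\lambda_j$, $\theta_j'$ and $c$.

Let
\[
\cD=\{\zeta\in\C:\ |\zeta-\pi/2|<1\},\qquad\cD^+=\{\zeta\in\cD:\ \Im\zeta>0\}.
\]
For a function $g$ on $\Omega_R$ and large $n\in\N$ we write
\[
g^{[n]}(\zeta)=g(\pi n+\zeta),\quad\zeta\in\cD,\qquad\qquad
\|g\|_n=\sup_{|\zeta-\pi/2|\le1/2}|g^{[n]}(\zeta)|.
\]
We call $g$ \emph{tame} along an infinite set $\cN\subset\N$ if $g=0$, or if there is a finite set $\mathcal S\subset\cD$ with the following property. For every compact $K\subset\cD\setminus\mathcal S$ there is $C_K$ such that, for all large $n\in\cN$, the function $g^{[n]}$ has no zeros or poles in $K$ and
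\[
\max_K|g^{[n]}|\le C_K\min_K|g^{[n]}|.
\]
Tameness is inherited by infinite subsets of $\cN$.

\begin{lemma}\label{L.tame}
For every countable subset of $\cA$ there is an infinite set $\cN\subset\N$ along which all its elements are tame.
\end{lemma}

The proof is given in Appendix A. We will use the lemma through the following corollary, in which all statements refer to large $n\in\cN$.

\begin{corollary}\label{C.tame}
Let $r_n$ be positive numbers.

(i) Let $g$ be tame along $\cN$, and let $g^{[n]}/r_n$ be uniformly bounded on some nonempty open subset of $\cD$. Then $g^{[n]}/r_n$ is locally uniformly bounded in every open set $U\subset\cD$ in which the $g^{[n]}$ are holomorphic.

(ii) Let $g$ be holomorphic in $\Omega_R$, let $g'$ be tame along $\cN$, and let $\|g\|_n\le r_n$. Then a subsequence of $g^{[n]}/r_n$ converges locally uniformly in $\cD$.
\end{corollary}

\textit{Proof.} In (i), tameness gives a uniform bound on every circle in $\cD\setminus\mathcal S$, and the maximum principle applies to small discs in $U$. In (ii), Cauchy's estimate bounds $(g^{[n]})'/r_n$ near $\pi/2$. By (i) these derivatives are locally bounded in $\cD$. It remains to integrate and to use Montel's theorem. $\blacksquare$

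\medskip

We return to the alloys. From now on $\lambda_j$ and $c$ are the functions (\ref{c}), and in accordance with (\ref{sd})
\[
s=q\theta_0+p\theta_1,\qquad d=\theta_1-\theta_0.
\]
As $n\to\infty$ we have, uniformly in $\cD$,
\begin{equation}\label{limits}
s^{[n]}(\zeta)-\pi n\to\zeta,\qquad d^{[n]}\to0,\qquad c^{[n]}\to0.
\end{equation}
The functions of Section 3 are $\pi$-periodic in $s$, so the shift by $\pi n$ plays no role.

Let $K\subset\cD^+$ be compact and $n$ large. In a neighborhood of $\pi n+K$ the moduli $|\lambda_j|$ stay below a constant less than one, and the series (\ref{F}) converges. By Lemma \ref{L.c},
\begin{equation}\label{gammaF}
\gamma(k^2)=\Re\Big(-is+\sum_{j\ge1}F_jc^j\Big)
\end{equation}
in this neighborhood. At the isolated zeros of $c$ this holds by continuity. We define there
\[
Z_m=\sum_{j\ge m}\big(F_jc^j-\wt F_j\wt c^{\,j}\big),\qquad m\ge2,
\]
where $\wt F_j$ is formed with $\wt p$ and evaluated at $(\wt\lambda_0,\wt\lambda_1)$. Under the hypothesis of Lemma \ref{L.h} it follows from (\ref{gammaF}) that $Z_m'=G_m$, where
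\begin{equation}\label{G}
G_m=h+i(s-\wt s)'-\sum_{j<m}\big(F_jc^j-\wt F_j\wt c^{\,j}\big)'.
\end{equation}
The sum in (\ref{G}) is finite, and so $G_m\in\cA$ by Lemma \ref{L.polar}.

Finally let
\[
\cP_m=\{\pi l/m\in\cD:\ l\in\N,\ \gcd(l,m)=1\}.
\]
Every interval $I\subset\cD\cap\R$ of positive length meets $\cP_m$ for all large $m$. Indeed, let $\phi$ be Euler's function and $\iota(m)$ the number of prime divisors of $m$. By inclusion and exclusion $I\cap\cP_m$ has $|I|\phi(m)/\pi+O(2^{\iota(m)})$ points, and $\phi(m)2^{-\iota(m)}\to\infty$.

\begin{theorem}\label{T.cancel}
Assume the hypothesis of Lemma \ref{L.h}, and let $G_m$ be tame along $\cN$. Suppose that for some $r_n>0$ the functions $Z_m^{[n]}/r_n$ converge along $\cN$, locally uniformly in $\cD^+$, to a function $\varphi$ which has a meromorphic continuation to $\cD$. Then $\varphi$ has no pole in $\cP_m$.
\end{theorem}

\textit{Proof.} We have $G_m^{[n]}/r_n\to\varphi'$ locally uniformly in $\cD^+$. Let $\zeta_0\in\cP_m$. The only denominators in (\ref{G}) are powers of $D_j$ and $\wt D_j$ with $j<m$. By (\ref{limits}), $D_j^{[n]}$ and $\wt D_j^{[n]}$ tend to $1-e^{2ij\zeta}$, which does not vanish at $\zeta_0$. So $G_m^{[n]}$ is holomorphic in a fixed neighborhood of $\zeta_0$ for all large $n$. By Corollary \ref{C.tame}(i), $G_m^{[n]}/r_n$ is uniformly bounded in a disc around $\zeta_0$. Hence $\varphi'$ is bounded in the upper half of this disc, which excludes a pole. $\blacksquare$

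\section{Classification of Isospectral Alloys}

We can now state and prove the main result.

\begin{theorem}\label{main}
For two alloys $(f_0,f_1,p)$ and $(\wt f_0,\wt f_1,\wt p)$ the following are equivalent:

(i) $N=\wt N$ on $\R$;

(ii) $N=\wt N$ on some half-line $(E_0,\infty)$;

(iii) $\gamma=\wt\gamma$ a.e.\ on some half-line $(E_0,\infty)$;

(iv) after relabeling the second alloy if necessary,
\[
p=\wt p,\qquad\Delta_0=\wt\Delta_0,\qquad\Delta_1=\wt\Delta_1,\qquad\Delta_{01}=\wt\Delta_{01}.
\]
\end{theorem}

\textit{Remark:} For a given period the spectrum of a periodic Schr\"odinger operator determines its discriminant \cite{Hochstadt}. The last three conditions in (iv) therefore say that the three crystals described after (\ref{traces}) have the same spectra for both alloys.

\medskip

We begin with the concentration.

\begin{lemma}\label{L.p}
Each of the conditions (ii) and (iii) implies $\wt p\in\{p,q\}$.
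\end{lemma}

\textit{Proof.} By Lemma \ref{L.tame} we can choose $\cN$ along which $c'$, $\wt c\,'$ and all $G_m$ are tame. Put
\[
\rho_n=\max(\|c\|_n,\|\wt c\|_n).
\]
By Lemma \ref{L.c}, $\rho_n>0$ and $\rho_n\to0$. By Corollary \ref{C.tame}(ii) we may pass to a subsequence such that
\begin{equation}\label{CC}
c^{[n]}/\rho_n\to C,\qquad\wt c^{\,[n]}/\rho_n\to\wt C
\end{equation}
locally uniformly in $\cD$. The limits are holomorphic, nonpositive on $\cD\cap\R$, and not both identically zero. Exchanging the two alloys if necessary, we find a compact interval $I\subset\cD\cap\R$ of positive length on which $C<0$.

By (\ref{limits}), locally uniformly in $\cD^+$,
\[
\frac{Z_m^{[n]}(\zeta)}{\rho_n^m}\to\frac{B_m(\zeta,0)\,C(\zeta)^m-\wt B_m(\zeta,0)\,\wt C(\zeta)^m}{1-e^{2im\zeta}}.
\]
The right hand side is meromorphic in $\cD$. Theorem \ref{T.cancel} and (\ref{res1}) give
\begin{equation}\label{match}
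\kappa_m^2\,C(\zeta)^m=\wt\kappa_m^2\,\wt C(\zeta)^m,\qquad\zeta\in\cP_m,\ m\ge2.
\end{equation}
If $\kappa_m\ne0$, the nonnegative function $\wt C/C$ therefore takes one and the same positive value at all points of $I\cap\cP_m$. There are infinitely many such $m$, and the gaps of $I\cap\cP_m$ in $I$ tend to zero. By uniform continuity $\wt C/C$ equals a positive constant $r^2$ on $I$. Now (\ref{match}) shows that $|\kappa_m|=r^m|\wt\kappa_m|$ for all large $m$, and Lemma \ref{L.kappa}(ii) applies. $\blacksquare$

\medskip

\textit{Proof of Theorem \ref{main}.} Assume (iv). Then $\theta_j=\wt\theta_j$, and $c=\wt c$ by (\ref{D01}). By Lemma \ref{L.c} the pairs $(M_0,M_1)$ and $(\wt M_0,\wt M_1)$ are simultaneously conjugate for an open set of energies in the upper half-plane. On this set $\gamma=\wt\gamma$. So the function $J$ of (\ref{J}) is constant in the upper half-plane, and it vanishes since $J(iy)\to0$ as $y\to\infty$. Stieltjes inversion gives (i), and boundary values give (iii). Clearly (i) implies (ii).

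Now assume (ii) or (iii). By Lemma \ref{L.p} we may relabel so that $p=\wt p$. Both alloys are then described by the same functions $F_m$, evaluated at different points. Set
\[
t=d\quad\text{if }p\ne1/2,\qquad\qquad t=2-2\cos d\quad\text{if }p=1/2.
\]
For $p=1/2$ the functions $F$, $F_m$, $D_m$ and $B_m$ are even in $d$. In both cases we may therefore use $t$ in place of $d$ as a holomorphic variable near $0$. In both cases $t'\in\cA$, and $t$ is real for real $k$.

We claim that
\begin{equation}\label{claim}
s=\wt s,\qquad t=\wt t,\qquad c=\wt c.
\end{equation}
This implies (iv). Indeed, it gives $d=\wt d$ if $p\ne1/2$. If $p=1/2$, it gives $d\equiv\wt d$ or $d\equiv-\wt d$, and relabeling changes the sign of $\wt d$ while preserving $\wt p$, $\wt s$ and $\wt c$. So we may assume $\theta_j=\wt\theta_j$, and (iv) follows from (\ref{D01}) and analytic continuation.

Suppose that (\ref{claim}) fails. We derive a contradiction in three steps.

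\medskip

\textit{Step 1: Linearization.} Choose $\cN$ along which all $G_m$ and the derivatives of $c$, $\wt c$, $s-\wt s$, $t-\wt t$ and $c-\wt c$ are tame. With $\rho_n$ as before, the numbers
\[
\varepsilon_n=\max\big(\|s-\wt s\|_n,\ \|t-\wt t\|_n,\ \|c-\wt c\|_n/\rho_n\big)
\]
are positive by the identity theorem. By Corollary \ref{C.tame}(ii) we may assume that (\ref{CC}) holds and that
\[
\frac{(s-\wt s)^{[n]}}{\varepsilon_n}\to S,\qquad
\frac{(t-\wt t)^{[n]}}{\varepsilon_n}\to\Theta,\qquad
\frac{(c-\wt c)^{[n]}}{\rho_n\varepsilon_n}\to Y
\]
locally uniformly in $\cD$. The holomorphic functions $S$, $\Theta$ and $Y$ are real on $\cD\cap\R$ and do not all vanish identically. Exchanging the two alloys if necessary, we again have $C<0$ and $\wt C\le0$ on an interval $I$. Hence
\[
Q_m=\sum_{j=0}^{m-1}C^j\wt C^{m-1-j}
\]
is real and has no zeros on $I$.

Fix $m\ge2$ and a compact set $K\subset\cD^+$. We have $\sum_{j>m}F_jc^j=c^{m+1}\Psi(s,t,c)$, with $\Psi$ holomorphic near $K\times\{0\}\times\{0\}$. So the terms with $j>m$ contribute to $Z_m^{[n]}$ on $K$ at most
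\[
O\big(\rho_n^m|c-\wt c|+\rho_n^{m+1}(|s-\wt s|+|t-\wt t|)\big)=O(\rho_n^{m+1}\varepsilon_n).
\]
The term with $j=m$ equals
\[
\big(F_m(s,t)-F_m(\wt s,\wt t)\big)c^m+F_m(\wt s,\wt t)\big(c^m-\wt c^{\,m}\big).
\]
Write $L=S(\zeta)\partial_s+\Theta(\zeta)\partial_t$. By (\ref{limits}), $Z_m^{[n]}/(\rho_n^m\varepsilon_n)$ converges locally uniformly in $\cD^+$ to
\begin{equation}\label{phi}
\varphi_m=C^mLF_m+YQ_mF_m
=-\frac{C^mB_m\,LD_m}{D_m^2}+\frac{C^mLB_m+YQ_mB_m}{D_m}.
\end{equation}
Here $F_m$, $B_m$, $D_m$ and their derivatives are taken at $(s,t)=(\zeta,0)$. In particular $D_m=1-e^{2im\zeta}$ has simple zeros on $\cP_m$. By Theorem \ref{T.cancel}, $\varphi_m$ has no poles there.

\medskip

\textit{Step 2: The double poles.} Let $\kappa_m\ne0$ and $\zeta_0\in I\cap\cP_m$. By (\ref{res1}), $C^mB_m$ does not vanish at $\zeta_0$. Since (\ref{phi}) has no double pole, $LD_m$ vanishes at $\zeta_0$. By (\ref{Dm}),
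\[
LD_m=\begin{cases}-2im\,e^{2im\zeta}S,&p\ne1/2,\\[2pt]
e^{2im\zeta}\big(-2imS+\tfrac12m^2\Theta\big),&p=1/2.\end{cases}
\]
As $S(\zeta_0)$ and $\Theta(\zeta_0)$ are real, we get $S(\zeta_0)=0$, and for $p=1/2$ also $\Theta(\zeta_0)=0$. By Lemma \ref{L.kappa}(i) the points $\zeta_0$ in question are dense in $I$. Therefore $S\equiv0$, and $\Theta\equiv0$ if $p=1/2$. In both cases $LD_m\equiv0$ for every $m$.

\medskip

\textit{Step 3: The simple poles.} The first fraction in (\ref{phi}) now vanishes identically. The absence of a simple pole gives
\begin{equation}\label{simple}
C^m\,\Theta\,\frac{\partial_tB_m}{B_m}+YQ_m=0\qquad\text{on }I\cap\cP_m,\text{ whenever }\kappa_m\ne0.
\end{equation}
Let $p\ne1/2$. Taking the imaginary part and using (\ref{res2}) we find that $\Theta=0$ on $I\cap\cP_m$ whenever $\kappa_m\kappa_{m+1}\ne0$. By Lemma \ref{L.kappa}(i) these points are dense in $I$, so $\Theta\equiv0$ in this case as well. For every $p$, (\ref{simple}) now shows that $Y$ vanishes on a dense subset of $I$.

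Thus $S\equiv\Theta\equiv Y\equiv0$, which is the desired contradiction. $\blacksquare$

\section{Some Consequences}

The proof that (iv) implies (i) does not use the independence of the $\omega_n$. This gives

\begin{corollary}
Suppose that two alloys have the same density of states, and label them as in Theorem \ref{main}(iv). Then the operators (\ref{H}) built from $(f_0,f_1)$ and from $(\wt f_0,\wt f_1)$ have the same density of states for every stationary ergodic law of $(\omega_n)$, and in particular for every concentration.
\end{corollary}

Next we consider impurities in an empty background. Let $T_f(k)$, $k>0$, be the transmission amplitude of $-d^2/dx^2+f$.

\begin{theorem}\label{T.imp}
The alloys $(0,f,p)$ and $(0,\wt f,\wt p)$ have the same density of states if and only if $p=\wt p$ and $T_f=T_{\wt f}$.
\end{theorem}

\textit{Proof.} For a potential $f$ supported in $[0,\ell]$, the trace of the transfer matrix across this interval at the energy $k^2>0$ is $2\Re(e^{-ik\ell}/T_f(k))$, see \cite{Keller} and \cite[Section 5]{KS}. Taking $\ell=1$ and $\ell=2$ we get
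\[
\Delta_1(k^2)=2\Re\frac{e^{-ik}}{T_f(k)},\qquad\Delta_{01}(k^2)=2\Re\frac{e^{-2ik}}{T_f(k)}.
\]
For $\sin k\ne0$ these equations can be solved for $T_f(k)$. So $(\Delta_1,\Delta_{01})$ and $T_f$ determine each other.

It remains to exclude the relabeling in Theorem \ref{main}(iv). It would give $\Delta_1(k^2)=2\cos k$, so that the periodic extension of $f$ would have the spectrum $[0,\infty)$. By Borg's theorem \cite{Borg} a periodic potential with this spectrum vanishes, whereas $f\ne0$. $\blacksquare$

\medskip

We call an alloy \emph{symmetric} if $f_j(1-x)=f_j(x)$ for $j=0,1$. The \emph{band edges} of $f_j$ are the simple zeros of $\Delta_j^2-4$, that is, the boundary points of the spectrum of the corresponding crystal.

\begin{theorem}\label{T.sym}
Let $(f_0,f_1,p)$ be a symmetric alloy such that $f_0$ and $f_1$ have no common band edge. Then every symmetric alloy with the same density of states coincides with it up to relabeling.
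\end{theorem}

\textit{Remark:} The only band edge of $f_0=0$ is $E=0$, and all band edges of a nonzero $f_1\ge0$ are positive. So a symmetric repulsive impurity and its concentration are always determined by $N$ within the symmetric class.

\medskip

\textit{Proof.} Label the second alloy as in Theorem \ref{main}(iv). By symmetry,
\[
M_j=\begin{pmatrix}\Delta_j/2&u_j\\v_j&\Delta_j/2\end{pmatrix},\qquad
u_jv_j=\tfrac14\Delta_j^2-1=\wt u_j\wt v_j.
\]
The zeros of $u_j$ and $v_j$ are simple. They are the Dirichlet and the Neumann eigenvalues of $f_j$ on $[0,1]$, respectively. Since $\Delta_{01}=\frac12\Delta_0\Delta_1+u_0v_1+u_1v_0$, the sum and the product of $u_0v_1$ and $u_1v_0$ are the same for both alloys. Therefore $\wt u_0\wt v_1$ is identically equal to $u_0v_1$ or to $u_1v_0$. Accordingly,
\begin{equation}\label{cases}
\frac{\wt u_0}{u_0}=\frac{\wt u_1}{u_1}\qquad\text{or}\qquad\frac{\wt u_0}{v_0}=\frac{\wt u_1}{v_1}.
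\end{equation}

At a multiple zero of $\Delta_j^2-4$ each of $u_j$, $v_j$, $\wt u_j$, $\wt v_j$ has a simple zero. So a quotient in (\ref{cases}) with index $j$ can have zeros and poles only at band edges of $f_j$. By hypothesis the common quotient then has no zeros and no poles. This rules out the second alternative: the lowest zero of $\Delta_0^2-4$ is the lowest Neumann eigenvalue of both $f_0$ and $\wt f_0$, and it is not a zero of $\wt u_0$.

Thus $u_j$ and $\wt u_j$ have the same zeros. They have order $1/2$ and their ratio tends to one as $E\to-\infty$, so they are equal. Hence $M_j=\wt M_j$. The Weyl functions of the periodic extensions then coincide, and $f_j=\wt f_j$ by the Borg-Marchenko theorem. $\blacksquare$

\medskip

\textbf{Example.} The classical Darboux transformation shows that the hypothesis on the band edges cannot be omitted. Let $W\not\equiv0$ be a real $C^1$ function on $[0,1]$ with $W(0)=W(1)=0$, and let $f^\pm=W^2\pm W'$. If $u$ solves $-u''+f^+u=Eu$, then $v=u'-Wu$ satisfies $v'=-Eu-Wv$ and $-v''+f^-v=Ev$. At $x=0$ and $x=1$ we have
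\[
\binom{v}{v'}=\begin{pmatrix}0&1\\-E&0\end{pmatrix}\binom{u}{u'}.
\]
This matrix intertwines the transfer matrices of $f^+$ and $f^-$ and commutes with the free one. By Theorem \ref{main} the distinct alloys $(0,f^+,p)$ and $(0,f^-,p)$ have the same density of states. For $W(x)=\sin2\pi x$ both are symmetric. The common band edge is $E=0$, in agreement with the zero energy exception in \cite{Zworski}.

\section*{Appendix A}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

This appendix contains the proof of Lemma \ref{L.tame}. For $a\in\cE$, $a\ne0$, let
\[
I_a(n)=\#\{\text{zeros of $a$ in }\pi n+\cD\}+\iint_{\pi n+\cD}|a'/a|^{1/2}\,dx\,dy,
\]
where zeros are counted with multiplicity. We first show that for all large $R$
\begin{equation}\label{average}
\sum_{R\le\pi n\le2R}I_a(n)\le C_aR.
\end{equation}

Divide $a$ by an entire function whose zeros are exactly those of $a$ outside a large disc. Near infinity the quotient is an integer power of $k$ times the exponential of a Laurent series. Splitting this series we obtain $a=k^\nu e^{b}a_1$, where $b$ is holomorphic at infinity and $a_1$ is entire with $a_1(0)\ne0$. Necessarily $a_1$ is of exponential type.

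We use Landau's lemma \cite[\S3.9, Lemma $\alpha$]{Titchmarsh}: if $|a_1(k)|<e^M|a_1(0)|$ in $|k|\le r$ with $M>1$, then in $|k|\le r/4$ the function $a_1'/a_1$ differs by $O(M/r)$ from $\sum(k-k_l)^{-1}$, the sum being over the zeros with $|k_l|\le r/2$. With $r=12R$ this gives
\begin{equation}\label{Landau}
\frac{a'(k)}{a(k)}=\sum_{l=1}^{\ell}\frac1{k-k_l}+O(1),\qquad R/2\le|k|\le3R.
\end{equation}
By Jensen's formula $\ell=O(R)$, which takes care of the zeros in (\ref{average}).

On a horizontal line which avoids the $k_l$ we have the weak type estimate (cf.\ \cite{Loomis})
\begin{equation}\label{weak}
\Big|\Big\{x\in\R:\ \Big|\sum_{l=1}^\ell\frac1{x+iy-k_l}\Big|>\tau\Big\}\Big|\le\frac{4\pi\ell}\tau.
\end{equation}
To see this, suppose first that all $k_l$ lie below the line. Then $\chi(k)=i\sum(k-k_l)^{-1}$ has nonnegative real part on and above the line. So does $\chi/(\chi+\tau)$, and its real part is at least $1/2$ where $|\chi|\ge\tau$. Since $\chi/(\chi+\tau)=i\ell/(\tau k)+O(k^{-2})$, closing the contour shows that the integral of this real part along the line is $\pi\ell/\tau$. This gives the bound $2\pi\ell/\tau$. Points above the line are treated by reflection, and applying the bound with $\tau/2$ to both groups yields (\ref{weak}).

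By (\ref{Landau}) and (\ref{weak}), for a.e.\ $y\in(-1,1)$,
\[
\int_{R/2}^{5R/2}\Big|\frac{a'}a(x+iy)\Big|^{1/2}dx\le O(R)+\int_0^\infty\min\Big(2R,\frac{4\pi\ell}{\sigma^2}\Big)d\sigma=O(R).
\]
The discs $\pi n+\cD$ are disjoint, so integration over $y$ proves (\ref{average}).

Now let a countable subset of $\cA$ be given. Fix an equation (\ref{alg}) for each of its nonzero elements, and enumerate all nonzero coefficients as $a^{(1)},a^{(2)},\ldots$. For large $R$ the sum in (\ref{average}) has at least $R/4$ terms. Hence for every $m$ there are arbitrarily large $n$ with
\[
\sum_{j\le m}2^{-j}\,I_{a^{(j)}}(n)/C_{a^{(j)}}\le4.
\]
Choosing such $n_1<n_2<\cdots$ we obtain an infinite set $\cN$ along which each $I_{a^{(j)}}(n)$ is eventually bounded. By a diagonal argument we may assume that for each coefficient $a$ the number of zeros of $a^{[n]}$ in $\cD$ is eventually constant, and that these zeros converge in $\overline\cD$. Let $\mathcal S_a$ be the finite set of their limits in $\cD$.

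Near any compact subset of $\cD\setminus\mathcal S_a$, the functions $|(a'/a)^{[n]}|^{1/2}$ are subharmonic for large $n\in\cN$ and have bounded integrals. By the mean value inequality they are uniformly bounded on this compact set. Since $\cD\setminus\mathcal S_a$ is connected, integration along paths bounds the oscillation of $\log|a^{[n]}|$ on compact subsets. Thus all coefficients are tame along $\cN$.

Finally let $g\ne0$ satisfy (\ref{alg}), and discard the vanishing coefficients. At least two coefficients remain. Let $\mathcal S$ be the union of the corresponding sets $\mathcal S_{a_j}$, and let $K\subset\cD\setminus\mathcal S$ be compact. Enlarging $K$ we may assume that it is connected. For large $n\in\cN$ the highest and the lowest coefficient do not vanish on $\pi n+K$, so $g^{[n]}$ has neither poles nor zeros in $K$.

At every point of $K$ the two largest among the numbers $|a_j^{[n]}||g^{[n]}|^j$ differ at most by the factor $r$, the degree of (\ref{alg}). Fix $\zeta_*\in K$. By the tameness of the coefficients, every value of $\log|g^{[n]}|$ on $K$ lies within a distance independent of $n$ from one of the numbers
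\[
\frac1{j-l}\log\left|\frac{a_l^{[n]}(\zeta_*)}{a_j^{[n]}(\zeta_*)}\right|,\qquad l<j.
\]
The set of these values is an interval, and it is covered by at most $(r+1)^2$ intervals of bounded length. Its length is therefore bounded uniformly in $n$, which means that $g$ is tame along $\cN$. $\blacksquare$

\end{document}
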